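\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\bKK}{{\boldsymbol{\mathcal K}}}
\newcommand{\XXXX}{{\mathfrak X}}
\newcommand{\MMM}{{\mathfrak M}}
\newcommand{\PPPP}{{\mathfrak P}}
\newcommand{\PPP}{{\mathscr P}}
\newcommand{\xxi}{{\boldsymbol\xi}}
\newcommand{\eeta}{{\boldsymbol\eta}}
\newcommand{\mmu}{{\boldsymbol\mu}}
\newcommand{\zero}{{\mathbf 0}}
\newcommand{\dd}{{\textup d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
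\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of exponential mixing in total variation for dynamical systems with stationary noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuksin and Shirikyan proved that a dissipative, linearly controllable, finite-dimensional system driven by a regular and recurrent stationary noise mixes exponentially fast in total variation. We give a short self-contained proof of their theorem. The Markov operator of the pair formed by the state and the past of the noise is made to act on functions that are Lipschitz in the past and merely measurable in the state. Two elementary estimates show that a power of the operator is a contraction on this class. The argument uses controllability at a single point, and the resulting bound does not depend on the length of the observed piece of trajectory.
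\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
\label{s0}
If the transition probabilities of a Markov chain over some fixed time have a common non-zero minorant, then the chain approaches equilibrium exponentially fast in total variation. This principle is associated with Doeblin~\cite{Doe38}; see~\cite[Chapter~16]{MT93}. For finite-dimensional systems with independent random inputs, a condition of this type can be extracted from controllability~\cite{Shi17}. Correlated inputs bring a new difficulty: two trajectories that have met may separate again, because their noises have different histories. Processes with a fading memory were studied already by Doeblin and Fortet~\cite{DF37}. Hairer~\cite{Hai05} treated equations driven by a fractional Brownian motion with a coupling that first brings two solutions together and then tries to keep them so, and Varvenne~\cite{Var19} adapted that scheme to discrete time. A general theory for bounded stationary noises is due to Kuksin and Shirikyan~\cite{KS25,KS26}.

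Our purpose is to give an elementary proof of the main theorem of~\cite{KS26}. It concerns the system
\begin{equation}\label{RDS}
u_k=S(u_{k-1},\eta_k),\quad k\ge1,\qquad u_0=u,
\end{equation}
where the states~$u_k$ and the stationary noise~$\eta_k$ range over compact subsets~$X$ and~$\KK$ of finite-dimensional spaces. An informal version follows; the precise one is Theorem~\ref{t-main}.

\begin{mt}
Suppose that the unforced trajectories tend to zero uniformly on~$X$, and that $D_\eta S$ is surjective on $X\times\KK$. Suppose also that the conditional law of the noise given its past has a Lipschitz density, and that, whatever the past, the noise can make long stays near zero. Then there are a probability measure~$\mu$ on~$X$ and a number $\gamma>0$ such that
$$
\|\DD(u_k)-\mu\|_{\mathrm{var}}\le 2e^{-\gamma k}\quad\text{for all $u\in X$ and $k\ge0$}.
$$
The same bound holds for segments $[u_k,\dots,u_{k+m}]$ of any length.
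\end{mt}

The earlier proofs, like ours, make~\eqref{RDS} Markovian by adjoining to the state~$u$ the past~$\xxi$ of the noise. The argument of~\cite{KS26} then takes from~\cite{KS25} the exponential mixing of the extended chain in the dual-Lipschitz metric, which is established there by a coupling, a Kantorovich functional, and a Newton-type iteration. A theorem on the Lipschitz regularity of images of measures upgrades the convergence to total variation. Gao and Kuksin~\cite{GK26} have since simplified this approach and extended it to non-stationary noises, with a total variation result that allows infinite-dimensional inputs; see also the survey~\cite{Kuk26}. Their proof still goes through a coupling and a Kantorovich functional, and it assumes controllability at all points.

We obtain the total variation bound directly, by a different choice of observables. We use functions $f(u,\xxi)$ that are Lipschitz in~$\xxi$ and have \emph{no regularity in~$u$}. This class contains the indicators of all Borel subsets of~$X$, so no upgrade is needed at the end. Moreover, its Lipschitz constant compares only points with the \emph{same} state. Equal states remain equal under equal inputs, so this constant is estimated without any information on~$S$. Points with different states are compared only through the oscillation of~$f$. To reduce the oscillation, it suffices that the states coincide with some positive probability while the pasts are close, and this follows from the inverse function theorem at one point. Thus we construct no coupling, and we need neither the results of~\cite{KS25,GK26} nor any regularity of image measures.

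The tools are classical. The estimate for the Lipschitz constant is an inequality of Doeblin and Fortet~\cite{DF37}, with~$u$ as a parameter. The way it is combined with a bound on the oscillation is a compact-space, dual form of the arguments of Hairer and Mattingly~\cite{HM08} and Hairer, Mattingly, and Scheutzow~\cite{HMS11}. Our seminorm is the Lipschitz seminorm for a distance that is discrete in one variable; Cloez and Hairer~\cite{CH15} used such a distance for switching processes, where that variable takes finitely many values. The underlying picture of meeting and then staying together is the one in~\cite{Hai05}. What we add is the observation that the state of~\eqref{RDS} can be treated as the discrete variable. The method relies on $\dim X<\infty$ and does not give the infinite-dimensional results of~\cite{KS25,GK26}.

\smallskip
Section~\ref{s1} contains the Markovian reduction, the hypotheses, and the exact statement. The theorem is proved in Section~\ref{s2}. A calculus lemma used there is established in the appendix.

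\subsection*{Notation}
For a metric space~$Y$, we write $\BB(Y)$ for the Borel sets, $\PP(Y)$ for the Borel probability measures, and $B_Y(a,r)$ for the open ball with centre~$a$ and radius~$r$. The law of a random variable~$\xi$ is $\DD(\xi)$, the integral of~$f$ against~$\lambda$ is $\langle f,\lambda\rangle$, and $\|\lambda-\lambda'\|_{\mathrm{var}}=\sup_{\Gamma\in\BB(Y)}|\lambda(\Gamma)-\lambda'(\Gamma)|$. On any Euclidean space, $|\cdot|$ is the norm and~$\ell$ is the Lebesgue measure (the unit mass in dimension zero). We set $\Z_-=\{\dots,-1,0\}$, $a\wedge b=\min\{a,b\}$, and $a^+=\max\{a,0\}$.

\section{Systems with a stationary noise}
\label{s1}

\subsection{The model and its Markovian reduction}
Let $H$ and~$E$ be finite-dimensional Euclidean spaces, let $X\subset H$ and $\KK\subset E$ be compact sets containing the origins, and let $S:H\times E\to H$ be a $C^1$ map that sends $X\times\KK$ into~$X$. We study~\eqref{RDS} with $u\in X$ and a stationary process $\{\eta_k\}_{k\in\Z}$ in~$\KK$. The state reached from~$u$ under inputs $y_1,\dots,y_n$ is denoted by $S_n(u;y_1,\dots,y_n)$.

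The past $\eeta_k=(\dots,\eta_{k-1},\eta_k)$ is a point of the compact space $\bKK=\KK^{\Z_-}$, which carries the metric
$$
\dd(\xxi,\xxi')=\sum_{j\ge0}\theta^j|\xi_{-j}-\xi'_{-j}|,
$$
where $\theta\in(0,1)$ is any fixed number. If $\xxi y$ denotes the sequence~$\xxi$ with $y\in\KK$ appended on the right, then
\begin{equation}\label{shift}
\dd(\xxi y,\xxi'y')=\theta\,\dd(\xxi,\xxi')+|y-y'|.
\end{equation}
Let~$\sigma$ be the common law of the~$\eeta_k$, and let $\EE\subset\bKK$ be its support. Our first hypothesis is the following.

\begin{description}
\item[Lipschitz regularity.] {\sl The conditional law of~$\eta_1$ given $\eeta_0=\xxi$ has a version $Q(\xxi;\dd y)=\rho(\xxi,y)\ell(\dd y)$, $\xxi\in\EE$, in which $\rho:\EE\times E\to[0,\infty)$ is a Lipschitz function.}
\end{description}

For a bounded Borel function~$f$ on the compact space $\XXXX=X\times\EE$, set
\begin{equation}\label{operator}
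(\PPPP f)(u,\xxi)=\int_E f\bigl(S(u,y),\xxi y\bigr)\rho(\xxi,y)\,\ell(\dd y),
\end{equation}
the integrand being zero wherever~$\rho$ vanishes. The next statement is the reduction used in~\cite{KS25,KS26}. We include a proof.

\begin{proposition}\label{p-markov}
Lipschitz regularity implies the following properties.
\begin{itemize}
\item[\bf(a)] If $\xxi\in\EE$ and $\rho(\xxi,y)>0$, then $y\in\KK$ and $\xxi y\in\EE$. Hence \eqref{operator} defines a Markov operator on~$\XXXX$.
\item[\bf(b)] For a trajectory of~\eqref{RDS}, the sequence $(u_k,\eeta_k)$, $k\ge0$, is a Markov chain with operator~$\PPPP$ and initial law $\delta_u\otimes\sigma$.
\item[\bf(c)] The operator~$\PPPP$ has a stationary measure $\MMM\in\PP(\XXXX)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) For all sufficiently small neighbourhoods $A\subset\EE$ of~$\xxi$ and $B\subset E$ of~$y$, we have $\rho>0$ on $A\times B$ and $\sigma(A)>0$, so that $\IP\{\eeta_0\in A,\ \eta_1\in B\}>0$. Thus~$y$ lies in the support of~$\DD(\eta_1)$, and~$\xxi y$ lies in the support of $\DD(\eeta_1)=\sigma$.

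(b) The state~$u_k$ is a function of~$\eeta_k$. By stationarity, the conditional law of~$\eta_{k+1}$ given~$\eeta_k$ is $Q(\eeta_k;\cdot)$.

(c) If~$f$ is continuous, the integrand in~\eqref{operator} is bounded, vanishes for $y\notin\KK$, and is continuous in $(u,\xxi)$. Hence~$\PPPP f$ is continuous. Since~$\XXXX$ is compact, the time averages of the laws of the chain have a weak limit point, and any such point is stationary (the Bogolyubov--Krylov argument).
\end{proof}

We write $(v_k,\xxi_k)$ for the chain with operator~$\PPPP$, $\IP_U$ for its law when it starts from $U\in\XXXX$, and $\PPP_k(U;\cdot)$ for its transition probabilities. Thus $v_k=S(v_{k-1},\zeta_k)$ and $\xxi_k=\xxi_{k-1}\zeta_k$, and for $U=(u,\xxi)$ the inputs $(\zeta_1,\dots,\zeta_k)$ have the law
$$
{\mathbf Q}_k(\xxi;\dd y_1,\dots,\dd y_k)=Q(\xxi;\dd y_1)\,Q(\xxi y_1;\dd y_2)\cdots Q(\xxi y_1\cdots y_{k-1};\dd y_k).
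$$

\subsection{Main result and plan of the proof}
The remaining hypotheses of~\cite{KS26} are as follows.

\begin{description}
\item[Dissipativity.] {\sl For each $\e>0$ one can find $n\ge1$ with $|S_n(u;0,\dots,0)|\le\e$ for all $u\in X$.}
\item[Linearised controllability.] {\sl At every point of $X\times\KK$, the derivative $D_\eta S$ maps~$E$ onto~$H$.}
\item[Recurrence to zero.] {\sl Given $n\ge1$ and $\beta>0$, one can find $s\ge1$ with}
\begin{equation}\label{RZ}
\inf_{\xxi\in\EE}{\mathbf Q}_{s+n}\bigl(\xxi;\{|y_j|<\beta\text{ for }s<j\le s+n\}\bigr)>0.
\end{equation}
\end{description}

A stationary measure~$\MMM$ defines a two-sided stationary chain $(v_k,\xxi_k)_{k\in\Z}$. Let $\mmu\in\PP(X^\Z)$ be the law of $(v_k)_{k\in\Z}$, which is shift-invariant, and let $\mmu_m\in\PP(X^{m+1})$ be the law of $[v_0,\dots,v_m]$.

\begin{theorem}\label{t-main}
Assume Lipschitz regularity, Dissipativity, Linearised controllability, and Recurrence to zero. Then~$\MMM$ is unique, and there is $\gamma>0$ such that the trajectories of~\eqref{RDS} satisfy
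\begin{equation}\label{mixing}
\bigl\|\DD([u_k,\dots,u_{k+m}])-\mmu_m\bigr\|_{\mathrm{var}}\le2e^{-\gamma k}\quad\text{for all $u\in X$ and $k,m\ge0$}.
\end{equation}
\end{theorem}

This contains Theorem~3.1 of~\cite{KS26}, the exact form of the Main Theorem of that paper, where~$S$ is of class~$C^2$ and the prefactor in~\eqref{mixing} is a constant~$C_m$ depending on~$m$.

For a bounded Borel function $f:\XXXX\to\R$, put
$$
\osc f=\sup f-\inf f,\qquad
[f]=\sup_{u\in X}\ \sup_{\xxi\ne\xxi'}\frac{|f(u,\xxi)-f(u,\xxi')|}{\dd(\xxi,\xxi')}.
$$
The proof rests on a \emph{Doeblin--Fortet inequality} and a \emph{minorisation} for the state component:

\begin{description}
\item[(DF)] {\sl There is $L>0$ such that, for any bounded Borel function~$f$ with $[f]<\infty$,}
\begin{equation}\label{DF}
[\PPPP f]\le\theta\,[f]+L\osc f.
\end{equation}
\item[(Min)] {\sl For any $\delta>0$, there are $N\ge1$, $\e\in(0,1]$, $\hat\xxi\in\EE$, and $\nu\in\PP(X)$ such that}
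\begin{equation}\label{Min}
\PPP_N\bigl(U;\Gamma\times B_\EE(\hat\xxi,\delta)\bigr)\ge\e\,\nu(\Gamma)\quad\text{for all $U\in\XXXX$, $\Gamma\in\BB(X)$}.
\end{equation}
\end{description}
We first derive the theorem from these two properties and then verify them.

\section{Proof of Theorem~\ref{t-main}}
\label{s2}

\subsection*{Reduction to (DF) and (Min)}
{\it Step 1: Contraction\/}. Set $\Lambda=2L/(1-\theta)$ and define the seminorm
$$
\|f\|=\max\bigl\{\osc f,\ \Lambda^{-1}[f]\bigr\}.
$$
Let $\|f\|\le1$. Then $\osc\PPPP f\le1$, and~\eqref{DF} gives $[\PPPP f]\le\theta\Lambda+L=\frac{1+\theta}{2}\Lambda$. Thus~$\PPPP$ does not increase the seminorm, and
\begin{equation}\label{lip}
[\PPPP^kf]\le\tfrac{1+\theta}{2}\,\Lambda\quad\text{for all $k\ge1$}.
\end{equation}

To estimate the oscillation, we add a constant to~$f$ so that $0\le f\le1$, and we apply (Min) with $\delta=1/(4\Lambda)$. Since $[f]\le\Lambda$, we have
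$$
f(u,\xxi)\ge\bigl(f(u,\hat\xxi)-\tfrac14\bigr)^+\quad\text{for $u\in X$, $\xxi\in B_\EE(\hat\xxi,\delta)$}.
$$
As $f\ge0$ everywhere, \eqref{Min} yields $\PPPP^Nf\ge\e(a-\frac14)$ on~$\XXXX$, where $a=\langle f(\cdot,\hat\xxi),\nu\rangle$. The same argument for $1-f$ gives $1-\PPPP^Nf\ge\e(1-a-\frac14)$. Together, these bounds show that $\osc\PPPP^Nf\le1-\frac\e2$. In view of~\eqref{lip}, we have proved that
$$
\|\PPPP^Nf\|\le q\,\|f\|,\qquad q=\max\bigl\{1-\tfrac\e2,\tfrac{1+\theta}{2}\bigr\}\in\bigl[\tfrac12,1\bigr).
$$
Iterating, and setting $\gamma=-N^{-1}\ln q$, we obtain
\begin{equation}\label{decay}
\bigl|\langle\PPPP^kf,\lambda\rangle-\langle\PPPP^kf,\lambda'\rangle\bigr|\le\osc\PPPP^kf\le q^{\lfloor k/N\rfloor}\|f\|\le2e^{-\gamma k}\|f\|
\end{equation}
for all $\lambda,\lambda'\in\PP(\XXXX)$, $k\ge0$, and~$f$ with $\|f\|<\infty$. Every Lipschitz function on~$\XXXX$ has a finite seminorm, so the stationary measure is unique.

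\smallskip
{\it Step 2: Conclusion\/}. For $\Gamma\in\BB(X^{m+1})$, let $f_\Gamma(U)=\IP_U\{[v_0,\dots,v_m]\in\Gamma\}$. We claim that $\|f_\Gamma\|\le1$. Clearly, $\osc f_\Gamma\le1$. If $m=0$, then~$f_\Gamma$ does not depend on~$\xxi$, so $[f_\Gamma]=0$. If $m\ge1$, the Markov property gives
$$
f_\Gamma(u,\xxi)=(\PPPP f_{\Gamma_u})(u,\xxi),\qquad\Gamma_u=\{w\in X^m:(u,w)\in\Gamma\}.
$$
By induction on~$m$, we have $\|\PPPP f_{\Gamma_u}\|\le\|f_{\Gamma_u}\|\le1$. Hence $f_\Gamma(u,\cdot)$ is $\Lambda$-Lipschitz for each fixed~$u$, and the claim follows. By Proposition~\ref{p-markov}(b) and the stationarity of~$\MMM$,
$$
\IP\{[u_k,\dots,u_{k+m}]\in\Gamma\}=\langle\PPPP^kf_\Gamma,\delta_u\otimes\sigma\rangle,\qquad\mmu_m(\Gamma)=\langle\PPPP^kf_\Gamma,\MMM\rangle.
$$
Therefore~\eqref{decay} implies~\eqref{mixing}.

\subsection*{Verification of (DF)}
We may assume that $\inf f=0$. Fix $u\in X$ and $\xxi,\xxi'\in\EE$, and abbreviate $\rho=\rho(\xxi,y)$, $\rho'=\rho(\xxi',y)$. Both densities vanish outside~$\KK$, so Lipschitz regularity gives a number $L>0$, independent of $\xxi$ and~$\xxi'$, such that
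\begin{equation}\label{TV-lip}
\int_E(\rho-\rho')^+\ell(\dd y)\le L\,\dd(\xxi,\xxi').
\end{equation}
Since $\rho=\rho\wedge\rho'+(\rho-\rho')^+$, $\rho'\ge\rho\wedge\rho'$, and $0\le f\le\osc f$, we have
\begin{multline*}
\PPPP f(u,\xxi)-\PPPP f(u,\xxi')
\le\int_E\bigl(f(S(u,y),\xxi y)-f(S(u,y),\xxi'y)\bigr)(\rho\wedge\rho')\,\ell(\dd y)\\
+\osc f\int_E(\rho-\rho')^+\ell(\dd y).
\end{multline*}
In the first integral, the two values of~$f$ are taken at the same state, and the pasts are at distance $\theta\,\dd(\xxi,\xxi')$ by~\eqref{shift}. The right-hand side is therefore at most $(\theta[f]+L\osc f)\,\dd(\xxi,\xxi')$. Exchanging~$\xxi$ and~$\xxi'$, we obtain~\eqref{DF}.

\subsection*{Verification of (Min)}
Let $\zero=(\dots,0,0)\in\bKK$ and $W_r=\{(u,\xxi)\in\XXXX:|u|<r,\ \dd(\xxi,\zero)<r\}$.

\smallskip
{\it Step 1: Reaching~$W_r$\/}. We show that for any $r>0$ there are $l\ge1$ and $p>0$ such that
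\begin{equation}\label{reach}
\PPP_l(U;W_r)\ge p\quad\text{for all $U\in\XXXX$}.
\end{equation}
Since $S(X,0)\subset X$, Dissipativity implies that $|S_n(u;0,\dots,0)|\le r/2$ on~$X$ for all large~$n$. Fix such an~$n$ for which also $\theta^n\diam\bKK\le r/2$. By~\eqref{shift} and the uniform continuity of~$S_n$ on $X\times\KK^n$, there is $\beta>0$ such that
$$
|S_n(u;y_1,\dots,y_n)|<r,\qquad\dd(\xxi y_1\cdots y_n,\zero)<r
$$
whenever $(u,\xxi)\in\XXXX$ and $y_1,\dots,y_n\in\KK$ have norms less than~$\beta$. Take~$s$ from~\eqref{RZ}. On the event $\{|\zeta_j|<\beta\text{ for }s<j\le s+n\}$, the chain is in~$W_r$ at time $l=s+n$, which proves~\eqref{reach}. In particular, every~$W_r$ is non-empty. As~$\EE$ is closed, it contains~$\zero$.

\smallskip
{\it Step 2: One step from~$W_r$\/}. Since $\rho(\zero,\cdot)$ is a probability density, it is positive at some point~$\hat y$. By Proposition~\ref{p-markov}(a), we have $\hat y\in\KK$ and $\hat\xxi:=\zero\hat y\in\EE$. Given $\delta>0$, use continuity to choose $r,c_1>0$ and an open ball~$B$ centred at~$\hat y$ such that
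$$
\rho(\xxi,y)\ge c_1,\quad\dd(\xxi y,\hat\xxi)<\delta\qquad\text{for $\xxi\in B_\EE(\zero,r)$, $y\in B$}.
$$
In particular, $B\subset\KK$. The map $D_\eta S(0,\hat y)$ is surjective, so Lemma~\ref{l-image} applies and provides a ball $O\subset S(0,B)\subset X$ and a number $c_2>0$. After decreasing~$r$, we get, for all $U=(u,\xxi)\in W_r$ and $\Gamma\in\BB(X)$,
$$
\PPP_1\bigl(U;\Gamma\times B_\EE(\hat\xxi,\delta)\bigr)\ge c_1\,\ell\{y\in B:S(u,y)\in\Gamma\}\ge c_1c_2\,\ell(\Gamma\cap O).
$$
Combining this with~\eqref{reach} for the same~$r$ by the Markov property, we obtain~\eqref{Min} with $N=l+1$, $\e=p\,c_1c_2\,\ell(O)$, and~$\nu$ the uniform distribution on~$O$. Theorem~\ref{t-main} is proved.\qed

\begin{remark}
The proof uses less than was assumed. The surjectivity of $D_\eta S$ is needed only at one point $(0,\hat y)$ with $\rho(\zero,\hat y)>0$, and the Lipschitz property of~$\rho$ can be replaced by its continuity together with~\eqref{TV-lip}.
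\end{remark}

\begin{remark}
Since~\eqref{mixing} is uniform in~$m$, it also holds for the law of the whole future $(u_k,u_{k+1},\dots)$. Furthermore, \eqref{decay} applied to Lipschitz functions on~$\XXXX$ gives the exponential stability of~$\MMM$ in the dual-Lipschitz metric. The result that~\cite{KS26} takes from~\cite{KS25} is thus a by-product here.
\end{remark}

\section{Appendix: a lower bound for images of the Lebesgue measure}
\label{s3}
Estimates of the following kind are standard; cf.\ \cite{AKSS07} and~\cite[Chapter~9]{Bog10}.

\begin{lemma}\label{l-image}
Let $S:H\times E\to H$ be a $C^1$ map such that $D_\eta S(0,\hat y)$ is surjective, and let $B\subset E$ be an open ball centred at~$\hat y$. Then there are an open ball $O\subset S(0,B)$ in~$H$ and numbers $r,c>0$ such that
$$
\ell\{y\in B:S(u,y)\in\Gamma\}\ge c\,\ell(\Gamma\cap O)\quad\text{for $|u|<r$, $\Gamma\in\BB(H)$}.
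$$
\end{lemma}

\begin{proof}
Let~$\pi$ be the orthogonal projection of~$E$ onto the kernel~$F$ of $D_\eta S(0,\hat y)$, and put $\varPhi_u(y)=(S(u,y),\pi y)\in H\times F$. The spaces~$E$ and $H\times F$ have the same dimension~$d$, and the derivative of the map $(u,y)\mapsto(u,\varPhi_u(y))$ at $(0,\hat y)$ is injective. By the inverse function theorem, the image of $H\times B$ under this map contains a product of open balls $B_H(0,r)\times O\times O'$. In other words, $\varPhi_u(B)\supset O\times O'$ for $|u|<r$; in particular, $O\subset S(0,B)$.

Let $|u|<r$ and $A=\{y\in B:S(u,y)\in\Gamma\}$. Then $\varPhi_u(A)\supset(\Gamma\cap O)\times O'$. The map~$\varPhi_u$ is Lipschitz on~$B$ with a constant~$M$ independent of such~$u$, so it multiplies the $d$-dimensional measure by at most~$M^d$. Hence $\ell(\Gamma\cap O)\,\ell(O')\le M^d\ell(A)$, and we can take $c=M^{-d}\ell(O')$.
\end{proof}

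\end{document}
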